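\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Hau}{\mathcal{H}}
\newcommand{\Str}{\mathcal{S}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\dimM}{\dim_{\textup{Min}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\spine}{spine}

\begin{document}
\title[Generic Minkowski bounds]{A direct proof of the Minkowski dimension bound for generic area minimizing hypersurfaces}
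\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Li proved that, after a small perturbation of the boundary, every area minimizing hypersurface in $\R^{n+1}$ has a singular set of Minkowski dimension less than $n-9$. We give a short proof of this theorem, including its estimates for all strata, that relies only on classical regularity theory. A mean value inequality for the logarithm of the distance between two minimizers reduces the argument to one subdivision procedure.
\end{abstract}
\maketitle

\section{Introduction}
A smooth, closed, oriented submanifold $\Gamma^{n-1}\subset\R^{n+1}$ bounds an integral current of least mass, which we call a \emph{minimizer} for $\Gamma$. Its singular set has Hausdorff dimension at most $n-7$ \cite{Fed}, and singularities do occur \cite{BDGG}. Cheeger-Naber \cite{CN} and Naber-Valtorta \cite{NV} obtained the corresponding Minkowski estimates.

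The singular set becomes smaller if one may perturb $\Gamma$. Hardt-Simon \cite{HSb} removed it in $\R^8$, and Chodosh-Mantoulidis-Schulze removed it in $\R^9$ and $\R^{10}$ \cite{CMSa} and lowered its Hausdorff dimension below $n-9$ in general \cite{CMSb}. With Wang \cite{CMSW}, they later treated $\R^{11}$ and lowered the Hausdorff dimension below $n-10$. For Minkowski dimension, Li proved the following theorem, which is the subject of this paper.

\begin{thm}[{\cite[Theorem 1.1]{Li}}]\label{main}
Every $C^\infty$ neighborhood of $\Gamma$ contains a normal graph $\Gamma'$ over $\Gamma$ with the following property. Each minimizer for $\Gamma'$ equals $\cur{M'}$, where $M'$ is a smooth, precompact, oriented hypersurface with $\p M'=\Gamma'$, and
\[\sing M'=\emptyset\ \textup{ if }n+1\leqslant10,\qquad \dimM\sing M'\leqslant n-9-\epsilon_n\ \textup{ if }n+1\geqslant11.\]
Moreover $\Str^0(M')=\Str^1(M')=\Str^2(M')=\emptyset$, and
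\[\dimM\Str^l_\epsilon(M')\leqslant l-2-\epsilon_n\quad\textup{for all }l\geqslant3,\ \epsilon>0.\]
\end{thm}

The strata are defined in Section \ref{S:prelim}. For $n\geqslant7$, the constant is $\epsilon_n=\kappa_n-1$, where $\kappa_n\in(1,2]$ is the smaller root of
\[\kappa(n-2-\kappa)=n-1.\]

The proof in \cite{Li} combines three results about a family of disjoint minimizers. One is the theorem of \cite{CMSb} that the parameter of the family is H\"older continuous on the singular set, with any exponent below $1+\kappa_n$. The second is a Minkowski estimate for the union of the strata, which rests on a density drop theorem from \cite{CMSa} and the decomposition of \cite{CN}. The third is a Minkowski version of a Sard-type lemma from \cite{FROS}. We use none of them, and prove the following directly.

\begin{thm}\label{family}
Let $n\geqslant7$, let $U\subset\R^{n+1}$ be open, and let $K\subset U$ be compact. Let $(E_s)_{s\in[0,\delta]}$ be an increasing family of minimizing sets in $U$ whose boundaries $M_s$ satisfy
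\[\dist(M_s,M_t)\geqslant\sigma_0|s-t|\quad\textup{for some }\sigma_0>0.\]
Then for almost every $s$, all $0\leqslant l\leqslant n-7$ and all $\epsilon>0$, the set $K\cap\Str^l_\epsilon(M_s)$ is empty if $l\leqslant2$, and has Minkowski dimension at most $l-1-\kappa_n$ if $l\geqslant3$.
\end{thm}

The simplification comes from how we measure separation. In \cite{CMSb} it is measured where the regularity scale is large. That quantity has to be carried through the non-conical scales, and it calls for Harnack constants that are uniform over all cones. We use the plain distance $\dist(M_s\cap B_r(x),M_t)$ instead. It can only increase when the ball shrinks, so non-conical scales need no analysis. At a conical scale, all the relevant leaves are close to one cone, and a single barrier shows that the distance grows on the regular part of that cone. Since $\log\dist(\cdot,M_t)$ is superharmonic on $M_s$, the mean value inequality extends this growth to the singular part. One weighted subdivision then counts points and parameters together, and Theorem \ref{family} follows by integrating in $s$.

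The family is supplied by the next proposition. Such families are constructed in \cite{CMSa,CMSb}, and \cite{Li} quotes that construction. We include a proof to keep the paper self-contained.

\begin{prop}\label{boundary}
Every $C^\infty$ neighborhood of $\Gamma$ contains a family $(\Gamma_s)_{s\in[0,\delta]}$ such that:
\begin{enumerate}[(1)]
\item Each minimizer for $\Gamma_s$ has multiplicity one and is a smooth hypersurface with boundary near $\Gamma_s$.
\item For any choice of minimizers $T_s$ for $\Gamma_s$, there are $U,K,E_s$ as in Theorem \ref{family} with $T_s=\p\cur{E_s}$ in $U$ and $\sing T_s\subset K$.
\end{enumerate}
\end{prop}

Several ideas are borrowed. Playing cone splitting between different leaves against the growth of Jacobi fields is the strategy of \cite{CMSa,CMSb}, and the two are also used at a common scale in \cite{CMSa,CMSW}. Induction on density drops comes from \cite{CN,NV}. Lemma \ref{jacobi} is a weak form of an estimate of Simon \cite{Simc} and Wang \cite{Wan}, and its eigenvalue bound is due to Simons \cite{JSim} and Zhu \cite{Zhu}. The computation in Lemma \ref{log} is in the tradition of Frankel \cite{Fra}. Colding-Minicozzi \cite{CM} recently showed that the distance between minimal hypersurfaces is a viscosity supersolution of an elliptic equation, and we claim no novelty for that lemma. Our contribution is its use in Lemma \ref{separation} and the resulting proof of Theorem \ref{family}.

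\subsection{Outline of the paper}
Section \ref{S:prelim} fixes notation. Theorem \ref{family}, Proposition \ref{boundary} and Theorem \ref{main} are proved in Sections \ref{SS:family}, \ref{SS:boundary} and \ref{SS:main}. A remark in the last of these improves $n-9-\epsilon_n$ to $n-10$. The Appendix states the classical results that we use.

\section{Preliminaries}\label{S:prelim}

\subsection{Minkowski dimension}
We write $\dimM$ for the upper Minkowski dimension. If a set can be covered by $O(2^{k\beta})$ sets of diameter at most $2^{-k}$ as $k\to\infty$, where $\beta\geqslant0$, then its dimension is at most $\beta$.

\subsection{Minimizing currents}
We follow the notation of \cite{Sima}. A set $E$ is \emph{minimizing} in an open set $U$ if the current $\p\cur E$ is. We call the support $M$ of this current in $U$ a \emph{minimizing boundary}, and put
\[\Theta_M(x,r)=\frac{\Hau^n(M\cap B_r(x))}{\omega_nr^n}.\]
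Convergence of minimizing boundaries means $L^1_{\textup{loc}}$ convergence of the sets. Inclusions of such sets are understood up to null sets, and two sets are \emph{nested} if one contains the other. A \emph{Jacobi field} is a solution of $Lu=\Delta u+|A|^2u=0$ on the regular part. The symbol $c_n$ denotes dimensional constants.

If $\sing M$ is covered by finitely many balls $B_{r_i}(p_i)$, there is a cutoff $0\leqslant\zeta\leqslant1$ that vanishes on these balls, equals $1$ outside their doubles, and satisfies
\begin{equation}\label{cutoff}
|\nabla\zeta|^2\leqslant\sum_ir_i^{-2}1_{B_{2r_i}(p_i)}.
\end{equation}
Since $\dim_{\Hau}\sing M\leqslant n-7$, we can make $\int_M|\nabla\zeta|^2$ as small as we like on compact sets. Hence the stability inequality, and the weak subharmonicity of Lipschitz functions, extend across $\sing M$.

\subsection{Singular strata}
The \emph{spine} of a minimizing cone is the subspace of translations that preserve it. Let $\mathscr C^{l+1}$ be the compact set of minimizing cones whose spine has dimension at least $l+1$, and let $\mathcal F$ be the flat distance in $B_1$.

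\begin{defn}
Let $M$ be a minimizing boundary in $U$. The stratum $\Str^l(M)$ consists of the singular points at which no tangent cone lies in $\mathscr C^{l+1}$. The quantitative stratum $\Str^l_\epsilon(M)$ consists of the singular points $x$ such that
\[\mathcal F\big((M-x)/r,\mathscr C^{l+1}\big)>\epsilon\quad\textup{whenever }0<r\leqslant\epsilon\textup{ and }B_r(x)\subset U.\]
For a multiplicity one minimizer we use the same definitions, with $U$ the complement of its boundary.
\end{defn}

In \cite{Li} all scales $r\leqslant1$ are tested. That gives a smaller set when $\epsilon\leqslant1$, so our estimates cover that definition too. The set $\Str^l_\epsilon$ grows as $\epsilon$ decreases. By compactness, and by $\epsilon$-regularity together with the fact that $\mathscr C^{n-6}$ consists of hyperplanes,
\begin{equation}\label{strata}
\Str^l(M)\subset\bigcup_{\epsilon>0}\Str^l_\epsilon(M),\qquad \sing M=\Str^{n-7}_\epsilon(M)\ \textup{ for }\epsilon\leqslant\epsilon(n).
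\end{equation}

\section{Proof of Results}

\subsection{Proof of Theorem \ref{family}}\label{SS:family}
We begin with the barrier, which is the source of the constant $\kappa_n$.

\begin{lem}\label{jacobi}
Let $C$ be a non-flat minimizing cone, let $Q\subset\reg C$ be compact, and let $0<a<\kappa_n$. There are a compact set $P\subset\reg C\cap B_1$ and $c,\theta_0>0$ such that every positive Jacobi field $u$ on $\reg C\cap B_1$ satisfies
\[\min_{\theta Q}u\geqslant c\,\theta^{-a}\min_Pu\quad\textup{for }0<\theta<\theta_0.\]
\end{lem}

\begin{proof}
Put $b=n-2-a$, so that $a<b$ and $ab<n-1$. The link $\Sigma=\reg C\cap\p B_1$ is connected by Theorem \ref{smp}. Simons' identity on $\Sigma$ reads $\frac12\Delta|A|^2=|\nabla A|^2+(n-1)|A|^2-|A|^4$. For $\varphi=\zeta|A|$ with $\zeta$ compactly supported in $\Sigma$, integration by parts and $|\nabla|A||\leqslant|\nabla A|$ give
\[\int_\Sigma|A|^2\varphi^2-|\nabla\varphi|^2\geqslant(n-1)\int_\Sigma\varphi^2-\int_\Sigma|A|^2|\nabla\zeta|^2.\]
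Stability of $C$ yields $\int_{\Sigma\cap B_r(p)}|A|^2\leqslant c_nr^{n-3}$. With $\zeta$ as in \eqref{cutoff}, the last integral is therefore at most $c_n\sum r_i^{n-5}$. This can be made arbitrarily small, because the singular set of the link has dimension at most $n-8$. Meanwhile $\int\varphi^2$ tends to $\int|A|^2>0$. Hence, on a large enough smooth connected domain $\Omega\Subset\Sigma$, the first Dirichlet eigenfunction $\phi$ satisfies
\[\Delta\phi+|A|^2\phi=\mu\phi,\qquad \mu>ab,\qquad 0<\phi\leqslant1\textup{ in }\Omega.\]
We take $\Omega$ so large that it contains the radial projection of $Q$, and put $P=\frac12\overline\Omega$.

For small $\tau>0$, let $\psi(r\omega)=(r^{-a}-\tau r^{-b})\phi(\omega)$ on the region $\tau^{1/(b-a)}\leqslant r\leqslant\frac12$, $\omega\in\overline\Omega$. In the interior of this region,
\[L\psi=(\mu-ab)r^{-2}\psi>0,\]
so $\psi/u$ has no interior maximum. On the boundary, $\psi$ vanishes outside $P$. Thus $\psi/u\leqslant2^a/\min_Pu$. Letting $\tau\to0$ gives $u(r\omega)\geqslant(2r)^{-a}\phi(\omega)\min_Pu$ for $r\leqslant\frac12$, which proves the lemma.
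\end{proof}

Cone splitting between different leaves is a quick consequence; compare \cite[Lemma 3.1]{Li}.

\begin{lem}\label{rigidity}
Let $E,E'$ be minimizing sets whose boundaries are cones with vertex $0$, and suppose that $C=\p E$ is non-flat. If $E$ and $E'+y$ are nested, then $E'=E$ and $y\in\spine C$.
\end{lem}

\begin{proof}
After taking complements if necessary, $E\subset E'+y$. Dilating gives $E\subset E'+\tau y$ for all $\tau>0$, so $E\subset E'$. Theorem \ref{smp} at the origin gives $E=E'$. Now $E\subset E+\tau y$ shows that the Jacobi field $y\cdot\nu$ is nonnegative, where $\nu$ is the outer normal. It is bounded, so by Lemma \ref{jacobi} it cannot be positive. By the strong maximum principle it vanishes identically, and $E$ is invariant in the direction $y$.
\end{proof}

The next lemma lets us pass from the regular part to the whole hypersurface.

\begin{lem}\label{log}
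Let $M$ be a smooth minimal hypersurface, let $M'$ be the support of a minimizing current $T'$, and put $d=\dist(\cdot,M')$. Suppose that at each point of $M$ the distance $d$ is positive and is attained at a point of $M'\setminus\spt\p T'$. Then $\log d$ is superharmonic on $M$.
\end{lem}

\begin{proof}
Let $x\in M$ and let $y$ be such a nearest point. A ball touches $M'$ at $y$, so by Theorem \ref{interior} a smooth minimal hypersurface $N\subset M'$ passes through $y$, and $x-y\perp T_yN$. Choose orthonormal bases $(e_i)$ of $T_xM$ and $(e_i')$ of $T_yN$ with $e_i=e_i'$ for $i<n$ and $e_n\cdot e_n'=\cos\vartheta\geqslant0$. Let $X(z)$ and $Y(z)$ be the corresponding normal coordinate parametrizations of $M$ and $N$, and put $q=|X-Y|^2$. Then $q\geqslant d(X)^2$, with equality at $z=0$. Minimality gives $\Delta X(0)=\Delta Y(0)=0$, so at $z=0$
\[\Delta q=2|e_n-e_n'|^2=4(1-\cos\vartheta)\leqslant4\sin^2\vartheta,\qquad|\nabla q|^2=4q\sin^2\vartheta.\]
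Hence $\Delta\log q(0)\leqslant0$. So at every point, $\log d$ is touched from above by a smooth function whose Laplacian is nonpositive there. This implies that it is superharmonic.
\end{proof}

\begin{lem}\label{separation}
Let $C$ be a non-flat minimizing cone and let $0<a<\kappa_n$. Every sufficiently small $\theta>0$ has the following property. If $M_j,M_j'$ are disjoint minimizing boundaries in $B_4$ and both sequences converge to $C$, then for large $j$
\[\dist(M_j\cap B_\theta,M_j')\geqslant\theta^{-a}\dist(M_j\cap B_1,M_j').\]
\end{lem}

\begin{proof}
Fix $a<a'<a''<\kappa_n$ and put $\gamma=1-a/a'$. Choose a compact set $Q\subset\reg C\cap B_2$ with $\Hau^n(C\cap B_2\setminus Q)<\gamma\omega_n$. Apply Lemma \ref{jacobi} with exponent $a''$, and take $\theta<\min\{\theta_0,\frac12\}$ so small that $c\,\theta^{-a''}\geqslant4\theta^{-a'}$. Write $d_j=\dist(\cdot,M_j')$ and $h_j=\inf_{M_j\cap B_1}d_j>0$. It suffices to prove the estimate along a subsequence of any given subsequence.

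Over an exhaustion of $\reg C\cap B_1$, the hypersurfaces $M_j,M_j'$ are normal graphs of functions that tend to $0$ smoothly. The absolute value $v_j>0$ of their difference solves a linear elliptic equation whose coefficients converge to those of $L$. By the Harnack inequality, a subsequence of $v_j/\min_Pv_j$ converges locally uniformly to a positive Jacobi field $u$ with $\min_Pu=1$. Since $\min_Pv_j\geqslant h_j$, we get $v_j\geqslant2\theta^{-a'}h_j$ on $\theta Q$ for large $j$. The slopes of the graphs tend to $0$, so $d_j\geqslant v_j/2\geqslant\theta^{-a'}h_j$ on the part of $M_j$ lying over $\theta Q$.

Consider the Lipschitz function
\[w_j=\max\{0,\log(\theta^{-a'}h_j/d_j)\}\quad\textup{on }M_j\cap B_1.\]
It is subharmonic by Lemma \ref{log}, it is at most $\log\theta^{-a'}$, and it vanishes over $\theta Q$. By the convergence of areas, the rest of $M_j\cap B_{2\theta}$ has measure less than $\gamma\omega_n\theta^n$ for large $j$. For $z\in M_j\cap B_\theta$, the mean value inequality on $B_\theta(z)$ now gives $w_j(z)\leqslant\gamma\log\theta^{-a'}$. Therefore $d_j(z)\geqslant\theta^{-a'(1-\gamma)}h_j=\theta^{-a}h_j$.
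\end{proof}

We turn to the family in Theorem \ref{family}. Fix $l$, $\epsilon$ and a real number $\beta>l-1-\kappa_n$. Write $\Theta_s=\Theta_{M_s}$ and
\[r_0=\tfrac12\min\{\epsilon,\dist(K,\R^{n+1}\setminus U)\},\qquad Z_0=\{(x,s):x\in K\cap\Str^l_\epsilon(M_s)\}.\]

\begin{defn}
A nonempty set $Z\subset Z_0$ is an \emph{$(r,\sigma)$-cluster} if for all $(x,s),(y,t)\in Z$,
\[|x-y|\leqslant r\quad\textup{and}\quad\dist(M_s\cap B_r(x),M_t)\geqslant\sigma|s-t|.\]
\end{defn}

Two facts are immediate. The parameters $s$ of an $(r,\sigma)$-cluster lie in an interval of length $r/\sigma$. Also, a nonempty subset whose points $x$ form a set of diameter at most $r'\leqslant r$ is an $(r',\sigma)$-cluster.

\begin{lem}\label{step}
There exists $\eta\in(0,\frac12)$ with the following property. Let $Z$ be an $(r,\sigma)$-cluster with $r\leqslant\eta r_0$ and
\begin{equation}\label{pinch}
\Theta_s(x,r/\eta)-\Theta_s(x,\eta r)\leqslant\eta\quad\textup{for all }(x,s)\in Z.
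\end{equation}
Then $Z$ is a finite union of $(r_i,\sigma_i)$-clusters with $\eta r\leqslant r_i\leqslant r/2$ and
\[\sum_i\frac{r_i^{1+\beta}}{\sigma_i}\leqslant\frac12\,\frac{r^{1+\beta}}{\sigma}.\]
\end{lem}

\begin{proof}
Suppose that the $(r_j,\sigma_j)$-cluster $Z_j$ is a counterexample for $\eta=1/j$. Pick $(x_j,s_j)\in Z_j$. Along a subsequence, $(E_{s_j}-x_j)/r_j$ converges to a minimizing set $E$ in $\R^{n+1}$. By \eqref{pinch}, $C=\p E$ is a cone. It is non-flat and $\dim\spine C\leqslant l$, because $x_j\in\Str^l_\epsilon(M_{s_j})$.

Let $(y_j,t_j)\in Z_j$ be arbitrary. For the same reason, every subsequential limit of $(E_{t_j}-x_j)/r_j$ is a cone with vertex $y=\lim(y_j-x_j)/r_j$. This limit and $E$ are nested, so by Lemma \ref{rigidity} it equals $E$, and $y\in\spine C$. Consequently:
\begin{enumerate}[(a)]
\item $\dist((y-x_j)/r_j,\spine C)\to0$, uniformly over $(y,t)\in Z_j$;
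\item for any $(y_j,t_j),(y_j',t_j')\in Z_j$, both $(M_{t_j}-y_j)/r_j$ and $(M_{t_j'}-y_j)/r_j$ converge to $C$.
\end{enumerate}

Choose $0<a<\kappa_n$ with $1+\beta+a-l>0$, and fix a small $\theta<\frac12$ as in Lemma \ref{separation}. By (a), for large $j$ we can split $Z_j$ into at most $c_n\theta^{-l}$ pieces of spatial diameter at most $\theta r_j$. For large $j$, each piece is a $(\theta r_j,\theta^{-a}\sigma_j)$-cluster. Otherwise a sequence of offending pairs would, by (b), contradict Lemma \ref{separation}. The sum in the statement is then at most $c_n\theta^{1+\beta+a-l}\,r_j^{1+\beta}/\sigma_j$. If $\theta$ was chosen small enough, $Z_j$ is not a counterexample for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Take $\eta$ from Lemma \ref{step}. We say that an $(r,\sigma)$-cluster $Z$ with $r\leqslant\eta r_0$ has \emph{level} $m\in\mathbb Z$ if $\Theta_s(x,r/\eta)\leqslant m\eta$ for all $(x,s)\in Z$. This forces $m\geqslant1$. We give such a cluster the weight
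\[\Lambda^mr^{1+\beta}/\sigma,\]
where $\Lambda\geqslant1$ is a constant chosen below.

Split $Z$ into the set $Z^-$ where $\Theta_s(x,\eta r)\leqslant(m-1)\eta$ and its complement $Z^+$. The set $Z^+$ satisfies \eqref{pinch}. By Lemma \ref{step} and monotonicity, it is a union of clusters of level $m$ whose total weight is at most half that of $Z$. The set $Z^-$ is a union of at most $c_n\eta^{-2(n+1)}$ clusters of type $(\eta^2r,\sigma)$ and level $m-1$. If $\Lambda=\Lambda(n,\eta,\beta)$ is large, their total weight is also at most half that of $Z$. So we can subdivide $Z$ into finitely many clusters with radii in $[\eta^2r,r/2]$ without increasing the total weight.

Since $\Theta_s(x,r_0)\leqslant c_n$, the set $Z_0$ is a finite union of $(\eta r_0,\sigma_0)$-clusters of some fixed level. Given $0<\rho<\eta r_0$, subdivide until all radii are at most $\rho$. This writes $Z_0$ as a finite union of $(r_i,\sigma_i)$-clusters with $\eta^2\rho<r_i\leqslant\rho$ and with $\sum r_i^{1+\beta}/\sigma_i$ bounded independently of $\rho$. Let $I_i$ be an interval of length $r_i/\sigma_i$ containing the parameters of the $i$-th cluster, and put $N_\rho=\sum_i1_{I_i}$. Then $K\cap\Str^l_\epsilon(M_s)$ is covered by $N_\rho(s)$ sets of diameter at most $\rho$, and
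\[\int N_\rho(s)\,ds=\sum_i\frac{r_i}{\sigma_i}\leqslant c\,\rho^{-\beta}\]
with $c$ independent of $\rho$.

For $\beta'>\beta$, the series $\sum_k2^{-k\beta'}N_{2^{-k}}$ is therefore integrable. Thus $N_{2^{-k}}(s)=o(2^{k\beta'})$ for almost every $s$. If $l\leqslant2$ we may take $\beta<\beta'=0$, and then $N_{2^{-k}}(s)=0$ for large $k$. If $l\geqslant3$, we let $\beta$ and $\beta'$ decrease to $l-1-\kappa_n$ along sequences. Letting $\epsilon\to0$ along a sequence completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{boundary}}\label{SS:boundary}
This subsection does not require $n\geqslant7$. One-sided and two-sided boundary components are defined in Theorem \ref{bdry}. We need one form of unique continuation.

\begin{lem}\label{unique}
Let $T,T'$ be minimizers for $\Gamma$. Suppose that near each point of $\Gamma$, the current $T-T'$ is an integer combination of smooth minimal hypersurfaces without boundary. Then $T=T'$.
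\end{lem}

\begin{proof}
The same description of $T-T'$ holds near every point outside $\sing T\cup\sing T'$. By analyticity, two such hypersurfaces locally either coincide or meet in a null set. Hence the varifold of $T-T'$ is stationary off the singular sets, and by \eqref{cutoff} it is stationary in $\R^{n+1}$. Its support is compact, so testing with the position vector field gives $\M(T-T')=0$.
\end{proof}

For a minimizer $T$, let $T^{(1)}$ be the current obtained by replacing its multiplicity by one. By Theorem \ref{bdry} and \eqref{cutoff}, the boundary of $T^{(1)}$ consists of the one-sided components. Since $\M(T)=\M(T^{(1)})+\M(T-T^{(1)})$, the current $T^{(1)}$ is a minimizer too. In particular, Lemma \ref{unique} shows that $T=T^{(1)}$ if all components are one-sided.

\begin{proof}[Proof of Proposition \ref{boundary}]
Let $\mathcal U$ be the given neighborhood, which we may take to be an open set of normal graphs. Among all pairs consisting of a boundary in $\mathcal U$ and a minimizer for it, choose one with the largest number of one-sided components. Call it $(\Gamma,T)$.

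\smallskip\noindent\emph{Step 1: we may assume that $T$ is unique.}
Push $\Gamma$ slightly into the hypersurface $N^+$ of Theorem \ref{bdry}, sweeping out a collar $V$ and arriving at $\Gamma^*\in\mathcal U$. Then $T-\cur V$ has mass $\M(T)-\Hau^n(V)$, so it is a minimizer for $\Gamma^*$. It has as many one-sided components as $T$.

If $S$ is any minimizer for $\Gamma^*$, then $\widetilde T=S+\cur V$ is a minimizer for $\Gamma$, and there is no cancellation in this sum. Thus $\widetilde T$ contains $V$ with the same orientation. In the notation of Theorem \ref{bdry}, it follows that $\widetilde N^+=V=N^+$ near $\Gamma$, and $T-\widetilde T=m\cur N-\widetilde m\cur{\widetilde N}$ there. Lemma \ref{unique} gives $S=T-\cur V$. We replace $(\Gamma,T)$ by $(\Gamma^*,T-\cur V)$.

\smallskip\noindent\emph{Step 2: all components are one-sided.}
Otherwise, translate a two-sided component slightly so that it is no longer contained in $\spt T$, and let $\widetilde T$ be a minimizer for the new boundary. By uniqueness, $\widetilde T$ is close to $T$. So the one-sided components remain one-sided by Theorem \ref{bdry}, and by maximality there are no others. Hence $\widetilde T^{(1)}$ and $T^{(1)}$ are minimizers with the same boundary. Then $\widetilde T^{(1)}+T-T^{(1)}$ is a minimizer for $\Gamma$, which forces $\widetilde T^{(1)}=T^{(1)}$. This gives $\spt\widetilde T=\spt T$, contrary to the choice of the translation.

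\smallskip\noindent\emph{Step 3: the family.}
Let $\mathbf n$ be the inward conormal and $\nu$ the orienting unit normal of $T$ along $\Gamma$. Use the coordinates $(p,\xi,z)\mapsto p+\xi\mathbf n(p)+z\nu(p)$ on a thin tube $\mathcal N=\{p\in\Gamma,\ |\xi|,|z|<\rho\}$, and put $\Gamma_s=\{\xi=0,z=s\}$. By uniqueness and Theorem \ref{bdry}, if $\rho$ and then $\delta$ are small, every minimizer $T_s$ for $\Gamma_s$ with $|s|\leqslant\delta$ agrees in $\mathcal N$ with a multiplicity one graph
\[\{z=h_s(p,\xi),\ \xi\geqslant0\},\qquad h_s(p,0)=s,\quad|h_s|\leqslant\rho/2,\quad|\p_\xi h_s|\leqslant1.\]
This proves (1). It also gives $\sigma_0>0$ such that
\begin{equation}\label{edge}
\dist(\Gamma_s,\spt T_t)\geqslant\sigma_0|s-t|\quad\textup{for }|s|,|t|\leqslant\delta.
\end{equation}
From now on, fix a choice of minimizers $T_s$.

\smallskip\noindent\emph{Step 4: the minimizers are ordered.}
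For $s<t$, orient the wall $W=W_{s,t}=\{\xi=0,\ s\leqslant z\leqslant t\}$ so that $T_t-T_s+\cur W$ is a cycle. This cycle equals $\p\cur R$ for a unique compactly supported integer valued $BV$ function $R=R_{s,t}$. We claim that $0\leqslant R\leqslant1$.

On each component of $\mathcal N$, we have
\[R=k+1_{\{\xi>0,\,z<h_t\}}-1_{\{\xi>0,\,z<h_s\}}\]
for an integer $k$. As $\delta\to0$ the cycles tend to $0$ with bounded masses and supports, so $R\to0$ in $L^1$ by $BV$ compactness. We may thus assume that $k=0$. Then $0\leqslant R\leqslant1$ near $W$.

Let $G$ be either $\min\{R,0\}$ or $\max\{R-1,0\}$, so that $G=0$ near $W$. In a ball disjoint from $W$, write $T_s=\p\cur f$ and $T_t=\p\cur g$ with $g-f=R$. The pair $(f+G,g-G)$ equals
\[(\min\{f,g\},\max\{f,g\})\quad\textup{or}\quad(\max\{f,g-1\},\min\{f,g-1\}+1).\]
Passing to the minimum and maximum does not increase the sum of total variations, so
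\[\M(T_s+\p\cur G)+\M(T_t-\p\cur G)\leqslant\M(T_s)+\M(T_t).\]
Hence $T_s+\p\cur G$ is a minimizer that agrees with $T_s$ near $\Gamma_s$. Lemma \ref{unique} gives $G=0$, which proves the claim.

\smallskip\noindent\emph{Step 5: the minimizers are separated.}
Let $s<t$ and $d=\dist(\cdot,\spt T_t)$, and suppose that $h=\min_{\spt T_s}d<\sigma_0|s-t|$. Among the minimum points choose $x$ with $|x|$ largest. By \eqref{edge}, $x\notin\Gamma_s$ and $\dist(x,\Gamma_t)>h$. In particular $x\notin W$. With $f,g$ as in Step 4, let $M=\p\{f\geqslant i\}$ be a minimizing boundary through $x$.

If $h>0$, then a ball touches $M$ at $x$, so $x$ is a regular point. Lemma \ref{log} and the minimum principle give $d=h$ on $M$ near $x$. If $h=0$, then some $\p\{g\geqslant i'\}$ also contains $x$. The sets $\{f\geqslant i\}$ and $\{g\geqslant i'\}$ are nested because $f\leqslant g\leqslant f+1$, so Theorem \ref{smp} again gives $d=h$ on $M$ near $x$. In both cases $|\cdot|^2$ has a local maximum on $M$ at $x$. This is impossible, since $x$ would be a regular point and $\Delta_M|\cdot|^2=2n$. Hence $\dist(\spt T_s,\spt T_t)\geqslant\sigma_0|s-t|$.

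\smallskip
To conclude, define $1_{E_s}=R_{-\delta,s}$ for $s\in[0,\delta]$, and let $U$ be the complement of $\spt T_{-\delta}\cup W_{-\delta,\delta}$. Then $T_s=\p\cur{E_s}$ in $U$, and $1_{E_t}-1_{E_s}=R_{s,t}\geqslant0$ for $s<t$. The sets $\sing T_s$ are uniformly bounded, avoid $\mathcal N$, and have distance at least $\sigma_0\delta$ from $\spt T_{-\delta}$. So they lie in one compact set $K\subset U$. This proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{SS:main}
\begin{proof}
Take the family $(\Gamma_s)$ from Proposition \ref{boundary}. By part (1), every minimizer $T$ for $\Gamma_s$ is $\cur{M'}$ with $M'=\reg T\cup\Gamma_s$. This settles the case $n\leqslant6$, where there are no singular points.

Let $n\geqslant7$. Call $s$ \emph{bad} if some minimizer for $\Gamma_s$ violates the conclusion of Theorem \ref{main}. Choose $T_s$ to be such a minimizer when $s$ is bad, and any minimizer otherwise. By part (2) and Theorem \ref{family}, for almost every $s$ and all $l\leqslant n-7$, $\epsilon>0$,
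\[\Str^l_\epsilon(T_s)=\emptyset\ \textup{ if }l\leqslant2,\qquad\dimM\Str^l_\epsilon(T_s)\leqslant l-1-\kappa_n=l-2-\epsilon_n\ \textup{ if }l\geqslant3.\]
By \eqref{strata}, the strata $\Str^0,\Str^1,\Str^2$ of $T_s$ are then empty. Also $\sing T_s$ is empty if $n\leqslant9$, and has Minkowski dimension at most $n-9-\epsilon_n$ otherwise. This covers the strata with $l>n-7$ as well, since they lie in $\sing T_s$. So almost no $s$ is bad, and we take $\Gamma'=\Gamma_s$ for any $s$ that is not.
\end{proof}

\begin{rmk}
Letting the exponent depend on the spine, as \cite{CMSW} does for Hausdorff dimension, gives slightly more. In Lemma \ref{jacobi}, write $C=C_0\times\R^k$ with $k=\dim\spine C$, and let $a<\kappa_{n-k}$. Construct $\psi$ on $C_0$, and multiply it by the first Dirichlet eigenfunction $\chi$ of $B^k_{1/2}$, with eigenvalue $\lambda$. Then $L(\psi\chi)=((\mu-ab)r^{-2}-\lambda)\psi\chi$ is positive for $r$ below some $r_1\leqslant\frac12$. So Lemma \ref{jacobi} holds with $P=r_1\overline\Omega\times\overline{B^k_{1/2}}$, and Lemma \ref{separation} holds for $a<\kappa_{n-k}$. In Lemma \ref{step} only $c_n\theta^{-k}$ pieces are needed, and $k-\kappa_{n-k}\leqslant l-\kappa_{n-l}$ for $k\leqslant l$. Hence any $\beta>l-1-\kappa_{n-l}$ is allowed. As $\kappa_7=2$, we obtain $\dimM\sing M'\leqslant n-10$ for $n\geqslant10$.
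\end{rmk}

\appendix
\section{Appendix}
We state the classical results used above. The first gathers the interior theory.

\begin{thm}[{see \cite{Sima}, and \cite{MS} for (5)}]\label{interior}
Let $M$ be a minimizing boundary in $U\subset\R^{n+1}$.
\begin{enumerate}[(1)]
\item In a ball disjoint from its boundary, a minimizing integral $n$-current equals $\p\cur f$ for an integer valued $BV$ function $f$. The sets $\{f\geqslant i\}$ are minimizing, and the support of the current is the locally finite union of their boundaries.
\item For $x\in M$ and $B_r(x)\Subset U$, the ratio $\Theta_M(x,r)$ is nondecreasing in $r$ and lies in $[1,c_n]$. If $U=\R^{n+1}$ and the ratio is constant, then $M$ is a cone with vertex $x$.
\item Every sequence of minimizing sets has a subsequence converging to a minimizing set. The area measures and the supports converge, and near regular points of the limit the convergence is smooth with multiplicity one.
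\item We have $\dim_{\Hau}\sing M\leqslant n-7$, and the spine of a non-flat minimizing cone has dimension at most $n-7$. A point of $M$ on the boundary of an open ball disjoint from $M$ is regular.
\item If $z\in M$, $B_r(z)\Subset U$, and $w\geqslant0$ is Lipschitz and weakly subharmonic on $M\cap B_r(z)$, then $w(z)\leqslant(\omega_nr^n)^{-1}\int_{M\cap B_r(z)}w$.
\end{enumerate}
\end{thm}

The second is the strict maximum principle.

\begin{thm}[\cite{Simb}; see also \cite{BG,Ilm}]\label{smp}
If $E\subset E'$ are minimizing sets and $x$ lies on both boundaries, then $E=E'$ near $x$. The regular part of a minimizing cone is connected.
\end{thm}

The last concerns boundary regularity.

\begin{thm}[\cite{HSa} for (1), \cite{All} for (2)]\label{bdry}
Let $\Gamma^{n-1}\subset\R^{n+1}$ be smooth, closed and oriented.
\begin{enumerate}[(1)]
\item Near each component of $\Gamma$, a minimizer $T$ has the form $\cur{N^+}+m\cur N$. Here $N^+$ is a smooth hypersurface with boundary that component, and $m\geqslant0$ is an integer. If $m\geqslant1$, then $N\supset N^+$ is a smooth minimal hypersurface without boundary, with the same orientation. We call the component \emph{one-sided} if $m=0$, and \emph{two-sided} otherwise.
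\item If $\Gamma_j\to\Gamma$ smoothly and $T_j$ are minimizers for $\Gamma_j$, then a subsequence converges to a minimizer $T$ for $\Gamma$. In a fixed neighborhood of each one-sided component of $T$, the terms of this subsequence are eventually smooth multiplicity one hypersurfaces with boundary, and they converge in $C^1$.
\end{enumerate}
\end{thm}

\end{document}
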